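\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial_t}
\newcommand{\pnu}{\partial_\nu}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cH}{\mathcal H}
\newcommand{\nH}[1]{\|#1\|_{\mathcal H}}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Null controllability of thermoelastic plates with general boundary conditions and a single localized control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the null controllability of the thermoelastic plate system by one scalar control, thermal or mechanical, supported in an arbitrary open set. This property was known for hinged plates. We prove it for clamped, free and mixed edges, both in smooth domains and in polygons. The only obstructions are two conservation laws. In smooth domains, we allow general variational boundary conditions and obtain the optimal cost $e^{C/T}$. To do so, we factor the system into Ginzburg-Landau operators, prove a Carleman estimate that is sharp in a boundary layer, and absorb the layer by a second weighted estimate. Corners are handled by analytic continuation of dilations. Finally, we deduce local and global null controllability results for von K\'arm\'an plates.
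\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain with boundary $\Gamma$, and let $\omega\subset\Omega$ be a nonempty open set. For $\kappa>0$ and $\alpha\in\R\setminus\{0\}$, the thermoelastic plate system without rotational inertia reads
\begin{align}\label{sys}
\begin{cases}
\pt^2w+\Delta^2w+\alpha\Delta\theta=\mathbf 1_\omega h_1,&\text{ in }\Omega\times(0,T),\\
\pt\theta-\kappa\Delta\theta-\alpha\Delta\pt w=\mathbf 1_\omega h_2,&\text{ in }\Omega\times(0,T),\\
(w,\pt w,\theta)(0)=U_0,&\text{ in }\Omega.
\end{cases}
\end{align}
Here $w$ is the deflection and $\theta$ is the temperature. In the physical model \cite{Lagnese}, $d=2$ and each part of the edge satisfies one of the conditions
\begin{align}\label{bc}
\begin{cases}
w=\pnu w=0,&\text{ (clamped)},\\
w=\mathcal B_1w+\alpha\theta=0,&\text{ (simply supported)},\\
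\mathcal B_1w+\alpha\theta=\mathcal B_2w+\alpha\pnu\theta=0,&\text{ (free)},
\end{cases}
\end{align}
where $\mathcal B_1w$ is the bending moment and $\mathcal B_2w$ is the effective shear force. The temperature satisfies a Dirichlet, Neumann or Robin condition.

Only one control will be active. We speak of a \emph{thermal control} if $h_1=0$ and of a \emph{mechanical control} if $h_2=0$, and we write $h$ for the remaining one. Our goal is to decide when \eqref{sys} is null controllable, that is, when every finite energy state $U_0$ admits a control $h\in L^2(\omega\times(0,T))$ for which
\begin{align*}
w(\cdot,T)=\pt w(\cdot,T)=\theta(\cdot,T)=0\quad\text{ in }\Omega .
\end{align*}

\subsection{Previous results}
System \eqref{sys} is parabolic. Liu and Renardy \cite{LiuRenardy} proved that its semigroup is analytic for clamped plates, and Lasiecka and Triggiani \cite{LTfree} did so for free plates.

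The study of its null controllability began in \cite{LTnull}, with $\omega=\Omega$. Controls acting on the whole plate were then analyzed by Avalos and Lasiecka \cite{AL1,AL2}, including for clamped and free edges, and by Avalos \cite{Avalos} for the von K\'arm\'an model. For an arbitrary open set $\omega$, Benabdallah and Naso \cite{BN} obtained null controllability by a thermal control under the hinged conditions $w=\Delta w=\theta=0$. Under the same conditions, Miller \cite{Miller07} treated either control and bounded the cost by $\exp(C_m/T^m)$ for all $m>1$; see also \cite{Miller10}. These localized results use the fact that the Dirichlet eigenfunctions reduce the hinged system to $3\times3$ blocks, so that the Lebeau-Robbiano method \cite{LR} applies. This reduction is lost for clamped or free edges. As far as we know, null controllability from an arbitrary open set has remained open for both.

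There are related results for other higher order problems. The clamped bi-Laplacian and the associated scalar parabolic equation are studied in smooth domains in \cite{LRR}; see also \cite{GK}. Parabolic problems in analytic domains are treated in \cite{EMZ}, and one-dimensional damped beams in \cite{AE,BDZ}. They do not cover \eqref{sys}--\eqref{bc}.

Our starting point is the work of Carre\~no, Mercado and Morales \cite{CMM} on the Ginzburg-Landau equation with dynamic boundary conditions. They carry out the Carleman computation for $\pt-\mu\Delta$, $\Re\mu>0$ (see also \cite{Fu,RZ}), on functions that do not vanish on $\Gamma$. A boundary term of the wrong sign remains. They compensate it with a second weighted identity, supplied by the boundary equation, using that the weight is constant along $\Gamma$.

We adapt this scheme to \eqref{sys}, which factors into three Ginzburg-Landau operators having no boundary conditions of their own. Our second estimate comes from the maximal regularity of the coupled system. Regularity estimates with weights depending only on time were used for a similar purpose for the Stokes system in \cite{FGIP,CG}. To make the two estimates match, we add convexity to the weight in a thin region, a device that we learned from \cite{KT}.

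\subsection{General setting}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$. We set $Q:=\Omega\times(0,T)$ and write $\|\cdot\|_Q$ for the norm of $L^2(Q)$.

The boundary conditions are described by closed subspaces $H^2_0(\Omega)\subset V\subset H^2(\Omega)$ and $H^1_0(\Omega)\subset W\subset H^1(\Omega)$, and by bounded symmetric forms $\fa$ on $V$ and $\fb$ on $W$. We assume that, for some $c>0$ and all $w\in V$, $\theta\in W$, $\phi\in C_c^\infty(\Omega)$,
\begin{align}\label{forms}
\begin{aligned}
\fa(w,\phi)&=(\Delta w,\Delta\phi),&\qquad \fa(w,w)&\geq c\|\nabla^2w\|^2,\\
\fb(\theta,\phi)&=\kappa(\nabla\theta,\nabla\phi),&\qquad \fb(\theta,\theta)&\geq c\|\nabla\theta\|^2 .
\end{aligned}
\end{align}
The state is $U=(w,v,\theta)\in X:=V\times L^2(\Omega)\times L^2(\Omega)$, where $v=\pt w$. System \eqref{sys} is understood in the sense that
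\begin{align}\label{weak}
\begin{cases}
(\pt v,\phi)+\fa(w,\phi)+\alpha(\theta,\Delta\phi)=(\mathbf 1_\omega h_1,\phi),&\forall\phi\in V,\\
(\pt\theta,\zeta)+\fb(\theta,\zeta)-\alpha(\Delta v,\zeta)=(\mathbf 1_\omega h_2,\zeta),&\forall\zeta\in W.
\end{cases}
\end{align}
Spaces and forms are real, and are complexified in the linear analysis. Conditions \eqref{bc} correspond to
\begin{align}\label{phys}
\fa(w,\phi)=(1-\sigma)(\nabla^2w,\nabla^2\phi)+\sigma(\Delta w,\Delta\phi),\qquad 0\leq\sigma<1,
\end{align}
where $V$ is defined by the conditions imposed on $w$ and $\pnu w$. We consider two configurations.
\begin{itemize}
\item[(S)] $\Gamma$ is of class $C^\infty$, and $V,W,\fa,\fb$ are arbitrary subject to \eqref{forms}.
\item[(P)] $\Omega\subset\R^2$ is a polygon, not necessarily convex, $\fa$ is given by \eqref{phys}, and $\fb(\theta,\zeta)=\kappa(\nabla\theta,\nabla\zeta)$. The boundary is divided into finitely many segments, whose endpoints we call vertices. Each segment is clamped, simply supported or free, and carries a Dirichlet or Neumann condition for $\theta$.
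\end{itemize}
Case (S) includes conditions that change type along a component of $\Gamma$, elastic supports, Robin conditions and nonlocal conditions. Case (P) includes the rectangular cantilever plate.

We denote by $N_\fa$ and $N_\fb$ the kernels of the forms. By \eqref{forms}, $N_\fa$ consists of affine functions and $N_\fb$ of constants.

Finally, let $\Omega_\delta:=\{x\in\Omega:\dist(x,\Gamma)>\delta\}$. For $\varepsilon,\delta>0$, $j\in\{1,2\}$ and $u\in H^j(\Omega)$, we have
\begin{align}\label{layer}
\int_{\Omega\setminus\Omega_\delta}|u|^2dx\leq C\delta\|u\|\|u\|_{H^1}\leq\varepsilon\|u\|^2+C_\varepsilon\delta^{2j}\|u\|_{H^j}^2 .
\end{align}
The first inequality follows from the one-dimensional bound $\sup|u|^2\leq C\|u\|_{L^2}\|u\|_{H^1}$ in Lipschitz charts, and the second from interpolation and Young's inequality.

\subsection{Main results}
Let $K(T)$ be the least constant such that every $U_0\in X$ is steered to zero in time $T$ by a control of norm at most $K(T)\|U_0\|_X$. Throughout, $m=1$ in case (S), and $m>1$ is arbitrary in case (P).

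\begin{theorem}\label{thm:lin}
Assume (S) or (P). Let $T>0$ and let $\omega\subset\Omega$ be nonempty and open. Then \eqref{sys} is null controllable in time $T$ if and only if
\begin{align}\label{cond}
N_\fa=\{0\}\ \text{ for a thermal control},\qquad N_\fb=\{0\}\ \text{ for a mechanical control}.
\end{align}
In that case, $K(T)\leq\exp(C/T^m)$ for $0<T\leq1$. If moreover $\omega$ is not dense in $\Omega$, then $K(T)\geq\exp(c/T)$ for some $c>0$ and all small $T$.
\end{theorem}

Condition \eqref{cond} expresses that heating cannot stop a rigid motion, and that a force cannot remove heat from an insulated plate.

When $d=2$, the von K\'arm\'an system is obtained by adding to the right-hand side of the first equation of \eqref{sys} the force
\begin{align}\label{vk}
G(w):=[\mathcal F(w),w],\qquad\text{where}\quad\Delta^2\mathcal F(w)=-[w,w],\quad\mathcal F(w)\in H_0^2(\Omega),
\end{align}
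and $[u,w]:=\partial_1^2u\,\partial_2^2w+\partial_2^2u\,\partial_1^2w-2\partial_1\partial_2u\,\partial_1\partial_2w$.

\begin{theorem}\label{thm:nl}
Let $d=2$, assume (S) or (P), and choose a type of control for which \eqref{cond} holds.
\begin{itemize}
\item[(a)] There is $C>0$ such that, if $0<T\leq1$ and $\|U_0\|_X\leq\exp(-C/T^m)$, then some $h\in L^2(\omega\times(0,T))$ steers the von K\'arm\'an system from $U_0$ to zero in time $T$.
\item[(b)] In case (S), suppose that $N_\fb=\{0\}$ and that $V$ contains no nonzero harmonic function. Then every $U_0\in X$ can be steered to zero, in a time that depends on $U_0$.
\end{itemize}
\end{theorem}

The assumption on $V$ in (b) holds if the plate is clamped along some arc, or supported along its whole edge.

The proof in case (S) compares two frequencies. Let $\tau$ be the large parameter of the Carleman weight. The Carleman estimate shows that, up to the observation, a solution has spatial frequency at least of order $\tau$. Maximal regularity shows that its frequency is much smaller than $\tau$. Hence the observation must dominate. In case (P), we replace the first step by a propagation of smallness along complex dilations.

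Section \ref{sec:wp} contains the well-posedness and regularity results, and Section \ref{sec:car} the Carleman estimate. In Section \ref{sec:obs}, we derive the observability inequalities and Theorem \ref{thm:lin}. Theorem \ref{thm:nl} is proved in Section \ref{sec:nl}.

\section{Existence and uniqueness of solutions}\label{sec:wp}

\subsection{Linear problem}
We say that $U=(w,v,\theta)\in D(\mathcal A)$ and $\mathcal AU=(v,f,g)$ if $v\in V$, $\theta\in W$, $f,g\in L^2(\Omega)$, and \eqref{weak} holds with $h_1=h_2=0$ and $(f,g)$ in place of $(\pt v,\pt\theta)$. The operator $\mathcal A$ vanishes on $N_\fa\times\{0\}\times\{0\}$. It therefore induces an operator $A$ on the Hilbert space
\begin{align*}
\cH:=(V/N_\fa)\times L^2(\Omega)\times L^2(\Omega),\qquad\nH U^2:=\fa(w,w)+\|v\|^2+\|\theta\|^2 .
\end{align*}
In $\cH$, we always choose the representative $w$ orthogonal to $N_\fa$ in $L^2(\Omega)$. By \eqref{forms} and compactness, $\|w\|_{H^2}^2\leq C\fa(w,w)$. We set $J(w,v,\theta):=(w,-v,\theta)$ and $\cH_0:=(\ker A)^\perp$.

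The next result extends the analyticity theorems of \cite{LiuRenardy,LTfree} to Lipschitz domains and to all the conditions \eqref{forms}.

\begin{proposition}\label{prop:A}
The operator $A$ has compact resolvent and generates a contraction semigroup, which is bounded and analytic in a sector. Moreover, $A^*=JAJ$ and
\begin{align}\label{ker}
\ker A=\{(w,v,\theta):v\in N_\fa,\ \theta\in N_\fb,\ \fa(w,\phi)=-\alpha(\theta,\Delta\phi)\ \ \forall\phi\in V\}.
\end{align}
The space $\cH_0$ is invariant and contains the range of $A$, and
\begin{align}\label{res}
\sup_{\beta\in\R}\,(1+|\beta|)\,\|(i\beta-A)^{-1}\|_{\mathcal L(\cH_0)}<\infty .
\end{align}
Finally, every $U\in D(A)\cap\cH_0$ satisfies
\begin{gather}
\|w\|_{H^2}\leq C\nH U,\qquad\|v\|_{H^2}\leq C\nH{AU},\qquad\|\theta\|_{H^1}^2\leq C\nH U\nH{AU},\label{st1}\\
\nH U^2\leq C\left(\|v\|^2+\|\theta\|^2+\|w\|\nH{AU}\right).\label{st2}
\end{gather}
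\end{proposition}

\begin{proof}
We proceed in three steps.

\noindent$\bullet$ {\bf Step 1.} From the definition of $A$,
\begin{align}\label{diss}
\Re(AU,U)_\cH=-\fb(\theta,\theta).
\end{align}
After eliminating $w$, the equation $(1-A)U=F$ is solved by the Lax-Milgram lemma in $V\times W$. Thus $A$ is maximal dissipative. A direct computation gives $JAJ\subset A^*$, and equality follows by maximality. Formula \eqref{ker} follows from \eqref{diss}. For a contraction semigroup, $\ker A=\ker A^*$, so $\cH_0$ is invariant and contains the range of $A$.

Taking $\phi=w$ in the definition of $A$ gives \eqref{st2} for every $U\in D(A)$. If a sequence is bounded in $D(A)$, its three components are bounded in $H^1(\Omega)$, and so converge in $L^2(\Omega)$ along a subsequence. Applying \eqref{st2} to differences, we see that the resolvent is compact.

Suppose that $AU=i\beta U$ with $\beta\in\R\setminus\{0\}$. By \eqref{diss}, $\theta$ is constant. Then $\Delta v$ and $\Delta w$ are constant, and $i\beta v=-\Delta^2w-\alpha\Delta\theta=0$. It follows that $U=0$. Hence it suffices to prove \eqref{res} for large $|\beta|$.

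\noindent$\bullet$ {\bf Step 2.} If \eqref{res} fails, there are sequences, whose index we omit, such that $\ell:=|\beta|^{1/2}\to\infty$, $\nH U=1$, and $(i\beta-A)U=(f_1,f_2,f_3)=o(\ell^2)$ in $\cH$. In the sense of distributions in $\Omega$,
\begin{align}\label{reseq}
i\beta\Delta w-\Delta v=\Delta f_1,\qquad i\beta v+\Delta^2w+\alpha\Delta\theta=f_2,\qquad i\beta\theta-\kappa\Delta\theta-\alpha\Delta v=f_3 .
\end{align}
By \eqref{diss}, $\|\theta\|_{H^1}=o(\ell)$. Also $\|v\|_{H^2}=O(\ell^2)$, so $\|v\|_{H^1}=O(\ell)$.

Fix $\varepsilon\in(0,1)$, let $\delta=\varepsilon/\ell$, and denote by $u^*$ the mollification of $u$ at scale $\delta$, defined in $\Omega_\delta$. Call a sequence of distributions $u$ \emph{negligible} if $\|\nabla^ju^*\|_{L^2(\Omega_\delta)}=o(\ell^j)$ for every $j\geq0$. Sequences tending to zero in $L^2(\Omega)$ are negligible, and $\ell^{-1}\nabla$ preserves negligibility.

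In particular, $\ell^{-1}\nabla\theta$ is negligible. Applying $\Delta$ to the third equation in \eqref{reseq}, we find that $\ell^{-4}\Delta^2v$ is negligible. Applying $\Delta$ to the first, we find that $\ell^{-2}\Delta^2w$ is negligible. The second equation now shows that $v$ is negligible, and the third that $\theta$ is negligible.

Since $\|u-u^*\|_{L^2(\Omega_\delta)}\leq\delta\|\nabla u\|$, inequality \eqref{layer} gives $\limsup(\|v\|^2+\|\theta\|^2)\leq C\varepsilon$. As $\varepsilon$ is arbitrary, $v,\theta\to0$ in $L^2(\Omega)$. The function $\phi:=v/(i\beta)\in V$ satisfies $\fa(w-\phi,w-\phi)\to0$, and
\begin{align*}
\fa(w,\phi)=(f_2-i\beta v,\phi)-\alpha(\theta,\Delta\phi)\to0 .
\end{align*}
Hence $\nH U\to0$, a contradiction.

\noindent$\bullet$ {\bf Step 3.} By \eqref{res}, the semigroup is bounded and analytic in a sector on $\cH_0$, and it is the identity on $\ker A$. If $U\in D(A)\cap\cH_0$, then $v\perp N_\fa$ by \eqref{ker}, and $\nH U\leq C\nH{AU}$. Together with \eqref{diss}, this gives \eqref{st1}.
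\end{proof}

Let $\Pi$ be the $L^2$ projection onto $N_\fa$. The part of the state that is lost in the quotient obeys $\pt\Pi w=\Pi v$. Thus $\mathcal A$ is a bounded perturbation of $A\oplus0$ on $X\simeq\cH\times N_\fa$, and it generates an analytic semigroup. Solutions of \eqref{sys} are defined in $C^0([0,T];X)$ by Duhamel's formula.

\subsection{Nonlinear problem}
Let $d=2$. Since $L^1(\Omega)\subset H^{-2}(\Omega)$, the map $G$ in \eqref{vk} is a continuous cubic map from $H^2(\Omega)$ to $L^1(\Omega)$. By Agmon's inequality and analyticity, the second component of $e^{tA^*}U$ is bounded in $L^\infty(\Omega)$ by $Ct^{-1/2}\nH U$ for $t\leq1$. By duality and density,
\begin{align}\label{smooth}
\|e^{t\mathcal A}(0,f,0)\|_X\leq Ct^{-1/2}\|f\|_{L^1(\Omega)},\qquad0<t\leq1 .
\end{align}
A solution of the von K\'arm\'an system is a function $U\in C^0([0,T];X)$ such that
\begin{align}\label{mild}
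U(t)=U_{\rm lin}(t)+\int_0^te^{(t-t')\mathcal A}\big(0,G(w(t')),0\big)\,dt',
\end{align}
where $U_{\rm lin}$ solves \eqref{sys} with the same initial state and control.

\begin{proposition}\label{prop:nl}
Equation \eqref{mild} has at most one solution. There are $\varepsilon_0,C>0$ such that, if $T\leq1$ and $\|U_{\rm lin}\|_{C^0([0,T];X)}\leq\varepsilon_0$, then the solution exists and
\begin{align*}
\|U-U_{\rm lin}\|_{C^0([0,T];X)}\leq C\|U_{\rm lin}\|_{C^0([0,T];X)}^3 .
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{smooth}, on the ball of radius $M$ of $C^0([0,T];X)$, the integral in \eqref{mild} is bounded by $CT^{1/2}M^3$ and has Lipschitz constant $CT^{1/2}M^2$. Uniqueness follows by working on short intervals. Existence and the estimate follow from the contraction principle with $M=2\|U_{\rm lin}\|_{C^0([0,T];X)}$.
\end{proof}

\section{A Carleman estimate for products of Ginzburg-Landau operators}\label{sec:car}

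In this section, $\Gamma$ is smooth and $0<T\leq1$. We fix nonempty open sets $\omega_0\Subset\omega_1\Subset\omega_2\Subset\omega$, and we write $L_\mu:=\pt-\mu\Delta$ for $\Re\mu>0$. The weights are built from the following function.

\begin{lemma}[\cite{FI}]
There exists $\eta^0\in C^\infty(\overline\Omega)$ such that $\eta^0>0$ in $\Omega$, $\eta^0=0$ on $\Gamma$, and $\nabla\eta^0\neq0$ in $\overline\Omega\setminus\omega_0$.
\end{lemma}

For $\lambda,R,s\geq1$, we set $\psi:=e^{\lambda\eta^0}-1$, $\Lambda:=1+\max\psi$, and
\begin{align*}
\tau(t):=\frac st+\frac s{T-t},\qquad\varphi:=\tau(\Lambda-\psi),\qquad r:=R+\tau\psi,\qquad\rho(t):=e^{-\Lambda\tau(t)} .
\end{align*}
Thus $\rho$ is the value of $e^{-\varphi}$ on $\Gamma$, and $\psi$ is comparable to $\dist(\cdot,\Gamma)$. We have
\begin{align}\label{tau}
\varphi\geq\tau\geq s,\qquad|\tau^{(j)}|\leq j!\,s^{-j}\tau^{j+1}.
\end{align}
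The constants in this section do not depend on $s$ or $T$.

\begin{theorem}\label{thm:car}
Let $\Re\mu>0$, $N\geq1$ and $k\in\R$. Fix $\lambda$ large enough, and then $R$ large enough. There exist $C,s_0>0$ such that
\begin{align}\label{car}
\|e^{-\varphi}\tau^{k+2}r^{-N-1}u\|_Q\leq C\|e^{-\varphi}\tau^kr^{-N}L_\mu u\|_Q
\end{align}
for all $s\geq s_0$ and all $u\in C_c^\infty((\Omega\setminus\overline{\omega_0})\times(0,T))$.
\end{theorem}

Within distance $O(1/\tau)$ of $\Gamma$, the function $r$ is bounded. There \eqref{car} gains the full factor $\tau^2$, in place of the usual $\tau^{3/2}$.

\begin{proof}
We write $\mu=a+ib$, assume $R\geq2N$, and argue in three steps.

\noindent$\bullet$ {\bf Step 1.} We conjugate and split the operator. Let
\begin{align*}
\Phi:=-\varphi-N\log r+k\log\tau,\quad y:=e^\Phi u,\quad S_1:=\Delta+|\nabla\Phi|^2,\quad S_2:=2\nabla\Phi\cdot\nabla+\Delta\Phi .
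\end{align*}
As in \cite{RZ,CMM}, we have $e^\Phi L_\mu u=P_1y+P_2y$, where
\begin{align*}
P_1:=-aS_1+ibS_2-\pt\Phi,\qquad P_2:=\pt+aS_2-ibS_1 .
\end{align*}
The operator $P_1$ is symmetric and $P_2$ is skew-symmetric. Therefore
\begin{align}\label{split}
\|e^\Phi L_\mu u\|_Q^2=\|P_1y\|_Q^2+\|P_2y\|_Q^2+([P_1,P_2]y,y)_{L^2(Q)} .
\end{align}
The commutator equals $|\mu|^2[S_2,S_1]+4a\nabla\Phi\cdot\nabla\pt\Phi+\pt^2\Phi-2ib(\pt S_2)$. Integrating by parts, we write the last term of \eqref{split} as $4|\mu|^2I_1+I_2$, with
\begin{align*}
I_1&:=\iint_Q\nabla^2\Phi(\nabla y,\nabla\overline y)+\nabla^2\Phi(\nabla\Phi,\nabla\Phi)|y|^2,\\
I_2&:=\iint_Q\left(4a\nabla\Phi\cdot\nabla\pt\Phi+\pt^2\Phi-|\mu|^2\Delta^2\Phi\right)|y|^2+4b\,\Im\iint_Q\overline y\,\nabla\pt\Phi\cdot\nabla y .
\end{align*}

\noindent$\bullet$ {\bf Step 2.} We estimate the weight in $\overline\Omega\setminus\omega_0$. We have
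\begin{align*}
\nabla\Phi=\Big(1-\frac Nr\Big)\tau\nabla\psi,\qquad\nabla^2\Phi=\Big(1-\frac Nr\Big)\tau\nabla^2\psi+\frac{N\tau^2}{r^2}\nabla\psi\otimes\nabla\psi,
\end{align*}
and $\nabla^2\psi=\lambda e^{\lambda\eta^0}(\lambda\nabla\eta^0\otimes\nabla\eta^0+\nabla^2\eta^0)$. Set $C_\mu:=2+4b^2/a^2$ and $q:=(1+\|\nabla^2\eta^0\|_\infty)\lambda e^{\lambda\eta^0}$. Then $\nabla^2\psi\geq-(q-1)$. We fix $\lambda$ so large that $\nabla^2\psi(\nabla\psi,\nabla\psi)\geq2(C_\mu q+1)|\nabla\psi|^2$. Since $1/2\leq1-N/r\leq1$, we obtain
\begin{align}\label{hess}
\nabla^2\Phi\geq-\tau(q-1),\qquad\nabla^2\Phi(\nabla\Phi,\nabla\Phi)\geq\tau(C_\mu q+1)|\nabla\Phi|^2+c\,\tau^4r^{-2}.
\end{align}
Moreover, $c\tau\leq|\nabla\Phi|\leq C\tau$. From \eqref{tau} and $\tau\psi\leq r$, we get
\begin{align}\label{low}
|\pt\Phi|+|\nabla\pt\Phi|\leq\frac{C\tau^2}s,\quad|\pt^2\Phi|\leq\frac{C\tau^3}{s^2},\quad|\Delta^2\Phi|\leq C\tau+C\sum_{j=2}^4\frac{\tau^j}{r^j}\leq C\tau^2+\frac CR\frac{\tau^4}{r^2}.
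\end{align}
None of these constants depends on $R$.

\noindent$\bullet$ {\bf Step 3.} We compensate the negative part of the Hessian. An integration by parts gives
\begin{align*}
\Re(P_1y,\tau qy)_{L^2(Q)}={}&a\iint_Q\tau q\left(|\nabla y|^2-|\nabla\Phi|^2|y|^2\right)-2b\,\Im\iint_Q\tau q\,\overline y\,\nabla\Phi\cdot\nabla y\\
&-\iint_Q\tau\Big(\frac a2\Delta q+q\pt\Phi\Big)|y|^2 .
\end{align*}
Put $E_1:=\iint_Q(\tau|\nabla y|^2+\tau^3|y|^2)$ and $E_2:=\iint_Q\tau^4r^{-2}|y|^2$. By Young's inequality, \eqref{low} and $\tau\geq s$,
\begin{align*}
\iint_Q\tau q|\nabla y|^2\leq C_\mu\iint_Q\tau q|\nabla\Phi|^2|y|^2+Cs^{-1/2}\left(\|P_1y\|_Q^2+E_1\right).
\end{align*}
Combining this with \eqref{hess} and \eqref{low}, we find
\begin{align*}
I_1\geq c(E_1+E_2)-Cs^{-1/2}\left(\|P_1y\|_Q^2+E_1\right),\qquad|I_2|\leq Cs^{-1}E_1+CR^{-1}E_2 .
\end{align*}
For large $R$ and $s$, identity \eqref{split} yields $E_2\leq C\|e^\Phi L_\mu u\|_Q^2$, which is \eqref{car}.
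\end{proof}

Now let $P=L_{\mu_1}L_{\mu_2}L_{\mu_3}$, with $\Re\mu_j>0$. Each factor has a fundamental solution that is smooth away from the origin, so $P$ is hypoelliptic. By the closed graph theorem and parabolic scaling, a solution of $Pu=0$ in $Q_\delta:=B(x,\delta)\times(t-\delta^2,t+\delta^2)$ satisfies
\begin{align}\label{int}
|\nabla^i\pt^ju(x,t)|^2\leq C_{i,j}\,\delta^{-2i-4j}\,\frac1{|Q_\delta|}\iint_{Q_\delta}|u|^2 .
\end{align}
We shall use \eqref{int} with $\delta=c_0/\tau(t)$, for a small fixed $c_0$. If $\tau(t)\psi(x)\geq1$, then $Q_\delta\subset Q$. Since $|(1/\tau)'|\leq1$, the function $\tau$ varies by at most $1$ in $Q_\delta$. Consequently, \eqref{int} can be multiplied by powers of $\tau$ and $e^{-\tau}$ and integrated by Fubini's theorem, at the price of slightly enlarging the region of integration.

\begin{proposition}\label{prop:freq}
For a suitable fixed $\lambda$, there are $C,s_0>0$ with the following property. Let $s\geq s_0$, $k\in\{0,2\}$, $j\in\{1,2\}$, and let $u\in L^2(0,T;H^j(\Omega))$ solve $Pu=0$ in $Q$. Then
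\begin{align}\label{freq}
\|\rho\tau^ku\|_Q^2\leq C\int_0^T\rho^2\tau^{2k-2j}\|u\|_{H^j}^2\,dt+C\int_0^T\!\!\int_{\omega_2}e^{-\tau}|u|^2\,dxdt .
\end{align}
\end{proposition}

\begin{proof}
Choose $\lambda$ and $R$ suitable for three successive applications of \eqref{car}, with $N=3,2,1$. For $z\in C_c^\infty((\Omega\setminus\overline{\omega_0})\times(0,T))$, we obtain
\begin{align}\label{car3}
\|e^{-\varphi}\tau^kr^{-4}z\|_Q\leq C\|e^{-\varphi}\tau^{k-6}r^{-1}Pz\|_Q .
\end{align}
Take $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Take a smooth function $\chi_0(x)$ that vanishes near $\overline{\omega_0}$ and equals $1$ outside $\omega_1$. Set $z:=\chi(\tau\psi)\chi_0u$. By \eqref{int}, each derivative of $z$ is bounded by a constant times a power of $\tau$, whereas $e^{-\varphi}\leq e^{-\tau}$. A truncation in time therefore shows that \eqref{car3} holds for this $z$.

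The function $Pz$ is supported in $\{1\leq\tau\psi\leq2\}\cup(\overline{\omega_1}\times(0,T))$. There, \eqref{tau} gives
\begin{align*}
|Pz|\leq C\sum_{i+2l\leq5}\tau^{6-i-2l}|\nabla^i\pt^lu| .
\end{align*}
We have $e^{-\varphi}\leq C\rho$ in the first set and $e^{-2\varphi}\tau^{2k}\leq Ce^{-\tau}$ in the second. Also, $e^{-\varphi}r^{-4}=\rho\,e^{\tau\psi}(R+\tau\psi)^{-4}\geq c\rho$ everywhere. We apply \eqref{int} to the right-hand side of \eqref{car3} and add the regions where $z\neq u$. This gives
\begin{align*}
\|\rho\tau^ku\|_Q^2\leq C\iint_{\{\tau\psi\leq3\}}\rho^2\tau^{2k}|u|^2+C\int_0^T\!\!\int_{\omega_2}e^{-\tau}|u|^2 .
\end{align*}
To conclude, we bound the first integral by \eqref{layer}, with $\delta=C/\tau(t)$ and $\varepsilon$ small.
\end{proof}

\section{Observability and null controllability of the linear system}\label{sec:obs}

For $U=(w,v,\theta)$, we set $BU:=\theta|_\omega$ in the thermal case and $BU:=v|_\omega$ in the mechanical case. Since $A^*=JAJ$ and $BJ=\pm B$, the observability of the adjoint system is equivalent to that of the free system. It takes the following form.

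\begin{proposition}[Observability inequality]\label{prop:obs}
Assume \eqref{cond}, and (S) or (P). There is $C>0$ such that, for $0<T\leq1$, $U_0\in\cH$ and $U(t)=e^{tA}U_0$,
\begin{align}\label{obs}
\nH{U(T)}\leq\exp(C/T^m)\,\|BU\|_{L^2(\omega\times(0,T))}.
\end{align}
\end{proposition}

Three facts about free solutions will be used in both cases. First, eliminating one unknown in \eqref{sys} shows that $w$, $v$ and $\theta$ solve $Pu=0$, where
\begin{align*}
P:=(\pt^2+\Delta^2)(\pt-\kappa\Delta)+\alpha^2\Delta^2\pt=L_{\mu_1}L_{\mu_2}L_{\mu_3}.
\end{align*}
Here the $\mu_j$ are the roots, possibly repeated, of $\mu^3-\kappa\mu^2+(1+\alpha^2)\mu-\kappa$. Their real parts are positive by the Routh-Hurwitz criterion, because $\kappa(1+\alpha^2)>\kappa$.

Second, the equations imply
\begin{align}\label{elim}
\alpha\pt^3w=-\Delta(\pt-\kappa\Delta)\theta-\alpha^2\Delta\pt\theta,\qquad\alpha\pt^2\theta=-\kappa(\pt^2+\Delta^2)v+\alpha^2\Delta\pt v .
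\end{align}
Thus each component of $\pt^3U$ is obtained by applying a differential operator with constant coefficients to the observed component.

Third, \eqref{cond} and \eqref{ker} show that $B$ is injective on the finite-dimensional space $\ker A$. Write $U(t)=U^0+U^1(t)$, with $U^0\in\ker A$ and $U^1(t)\in\cH_0$. For $t\geq T$ and $k\in\{3,4\}$, we have $\nH{U^1(t)}\leq C\nH{A^kU(T)}$ and $\nH{U^0}\leq C\|BU(t)\|_{L^2(\omega)}+C\nH{U^1(t)}$. Averaging in $t$, we get
\begin{align}\label{kerobs}
\nH{U(2T)}\leq C\nH{A^kU(T)}+CT^{-1/2}\|BU\|_{L^2(\omega\times(T,2T))}.
\end{align}

\subsection{Observability inequality in smooth domains}

\begin{proof}[Proof of Proposition \ref{prop:obs} in case (S)]
By density, we may take $U_0\in D(A^4)$. Then $Z:=\pt^3U$ is a solution with values in $D(A)\cap\cH_0$. In this proof, $(w,v,\theta)$ denote the components of $Z$, and
\begin{align*}
I^2:=\int_0^T\rho^2\nH Z^2\,dt,\qquad O^2:=\int_0^T\!\!\int_{\omega_2}e^{-\tau}\left(|w|^2+|v|^2+|\theta|^2\right)dxdt .
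\end{align*}

\noindent$\bullet$ {\bf Step 1.} We derive the second weighted estimate. Since $\rho$ and $\tau$ depend only on time, $Y:=\rho\tau^{-2}Z$ still takes values in $D(A)$. Extended by zero to $\R$, it solves $Y'-AY=(\rho\tau^{-2})'Z$. By \eqref{tau}, $|(\rho\tau^{-2})'|\leq C\rho/s$. Plancherel's theorem and \eqref{res} give
\begin{align}\label{maxreg}
\|\rho\tau^{-2}AZ\|_{L^2(0,T;\cH)}\leq Cs^{-1}I .
\end{align}

\noindent$\bullet$ {\bf Step 2.} We apply \eqref{freq} with $(u,k,j)=(v,0,2)$, $(\theta,0,1)$ and $(w,2,2)$. By \eqref{st1} and \eqref{maxreg},
\begin{align*}
\|\rho v\|_Q^2\leq Cs^{-2}I^2+CO^2,\qquad\|\rho\theta\|_Q^2\leq Cs^{-1}I^2+CO^2,\qquad\|\rho\tau^2w\|_Q^2\leq CI^2+CO^2 .
\end{align*}
Then \eqref{st2} and \eqref{maxreg} yield
\begin{align*}
I^2\leq C\left(\|\rho v\|_Q^2+\|\rho\theta\|_Q^2+s^{-1}I\,\|\rho\tau^2w\|_Q\right)\leq Cs^{-1}I^2+CO^2 .
\end{align*}
We fix $s$ large, independently of $T$, and obtain $I\leq CO$.

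\noindent$\bullet$ {\bf Step 3.} By \eqref{elim}, and \eqref{int} applied to the observed component, $O\leq C\|BU\|_{L^2(\omega\times(0,T))}$. Indeed, the factor $e^{-\tau}$ absorbs the powers of $\tau$. Since $\nH{Z(t)}$ is nonincreasing and $\rho\geq e^{-C/T}$ on $(T/3,2T/3)$, we get
\begin{align*}
\nH{A^3U(T)}\leq e^{C/T}\|BU\|_{L^2(\omega\times(0,T))}.
\end{align*}
Inserting this in \eqref{kerobs} and replacing $T$ by $T/2$ proves \eqref{obs} with $m=1$.
\end{proof}

\subsection{Observability inequality in polygons}
We now assume (P). We convert time derivatives into a third space variable, as in \cite{LO}, and deduce observability from a propagation of smallness, as in \cite{AEWZ,EMZ}. The main point is to approach the boundary, corners included, with only a slow deterioration of the H\"older exponent.

We write $\bx=(x,x_3)\in\R^2\times\R$ and denote by $\nabla_\bx$ the full gradient, while $\Delta$ still acts in $x$. We say that $F=(f,g)\in H^2\times H^1$ is a \emph{lifted solution} in a portion of $\Omega\times\R$ if it satisfies on the lateral faces the conditions defining $V\times W$, and
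\begin{align}\label{lift}
\int\Big[(\partial_3^2f,\partial_3^2\phi)+\fa(f,\phi)+\alpha(\partial_3g,\Delta\phi)+(\partial_3g,\partial_3\zeta)+\fb(g,\zeta)-\alpha(\Delta f,\partial_3\zeta)\Big]dx_3=0
\end{align}
for every pair $(\phi,\zeta)\in H^2\times H^1$ that satisfies the same conditions and vanishes near the rest of the boundary of that portion. In the interior, $f$ and $g$ solve the elliptic equation $\prod_j(\partial_3^2+\mu_j\Delta)u=0$.

We use the same definition when $\Omega$ is replaced by an open sector $S$ with vertex $0$, possibly a half-plane, with one of the conditions of (P) on each side. Let $\mathcal C_\varrho:=(S\times\R)\cap B(0,\varrho)$. Let $\mathcal S_\varrho$ be the Hilbert space of lifted solutions in $\mathcal C_\varrho$, with the norm of $H^2\times H^1$.

\begin{lemma}\label{lem:dil}
Let $\gamma>0$ and let $\mathcal K\subset\mathcal C_1$ be compact. There are a compact set $\mathcal K'\subset\mathcal C_1$ and constants $C,c>0$ such that
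\begin{align*}
\|F\|_{L^2(\varrho\mathcal K)}\leq C\varrho^{-C}\|F\|_{L^2(\mathcal K')}^{\,c\varrho^\gamma}\qquad\text{whenever }0<\varrho\leq1\text{ and }\|F\|_{\mathcal S_1}\leq1 .
\end{align*}
\end{lemma}

\begin{proof}
\noindent$\bullet$ {\bf Step 1.} We prove a Caccioppoli inequality. The left-hand side of \eqref{lift} is the integral of a form with constant coefficients in $\mathcal DF:=(\nabla_\bx^2f,\nabla_\bx g)$ and $\mathcal D(\phi,\zeta)$. If $(\phi,\zeta)=F$ is any pair in $H^2\times H^1$ with bounded support, the real part of this integral is at least $c\|\mathcal DF\|_{L^2}^2$. Indeed, the coupling terms cancel. The mixed derivatives of $f$ are recovered by Fourier transform in $x_3$, from the scale-invariant inequality $\|\nabla u\|_{L^2(S)}^2\leq C\|u\|_{L^2(S)}\|\nabla^2u\|_{L^2(S)}$.

Let $1/2\leq\varrho-\delta<\varrho\leq1$ and $F\in\mathcal S_\varrho$. Take $\chi\in C_c^\infty(B(0,\varrho))$ equal to $1$ in $B(0,\varrho-\delta)$, with $|\nabla_\bx^j\chi|\leq C\delta^{-j}$ for $j\leq2$. Setting $E:=\delta^{-2}|f|+\delta^{-1}(|\nabla_\bx f|+|g|)$, we have pointwise
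\begin{align*}
\chi^2\mathcal DF=\mathcal D(\chi^2F)+O(E),\qquad\mathcal D(\chi^4F)=\chi^2\big(\mathcal D(\chi^2F)+O(E)\big).
\end{align*}
Testing \eqref{lift} with $\chi^4F$ therefore gives $\|\mathcal D(\chi^2F)\|_{L^2}\leq C\|E\|_{L^2(\mathcal C_\varrho)}$. Hence
\begin{align}\label{cacc}
\|F\|_{\mathcal S_{\varrho-\delta}}\leq C\delta^{-1}|F|_\varrho,\qquad|F|_\varrho:=\delta^{-1}\|f\|_{L^2(\mathcal C_\varrho)}+\|\nabla_\bx f\|_{L^2(\mathcal C_\varrho)}+\|g\|_{L^2(\mathcal C_\varrho)} .
\end{align}

\noindent$\bullet$ {\bf Step 2.} We extend the dilations to complex parameters. The operators
\begin{align*}
\mathcal T_tF(\bx):=\big(e^tf(e^{-t}\bx),\,g(e^{-t}\bx)\big),\qquad t\geq0,
\end{align*}
preserve \eqref{lift} and the boundary conditions, so they form a semigroup on each $\mathcal S_\varrho$. As $t\to0$, the quotients $(\mathcal T_tF-F)/t$ converge in $H^1\times L^2$ to
\begin{align*}
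\mathcal GF:=(f-\bx\cdot\nabla_\bx f,\,-\bx\cdot\nabla_\bx g).
\end{align*}
By \eqref{cacc}, they also converge in $\mathcal S_{\varrho-\delta}$. Thus $\mathcal GF\in\mathcal S_{\varrho-\delta}$, and \eqref{cacc} gives $|\mathcal GF|_{\varrho-\delta}\leq C\delta^{-1}|F|_\varrho$. We iterate this bound $n$ times with $\delta=1/(2n+2)$ and apply \eqref{cacc} once more. The result is
\begin{align*}
\|\mathcal G^nF\|_{\mathcal S_{1/2}}\leq C^{n+1}n!\,\|F\|_{\mathcal S_1}.
\end{align*}

For $t$ near $1$, we have $e^{-t}<1/2$ and $\pt^n\mathcal T_tF=\mathcal T_t\mathcal G^nF$ in $\mathcal S_1$. So $t\mapsto\mathcal T_t\in\mathcal L(\mathcal S_1)$ has a bounded holomorphic extension to a disc $|z-1|<c_1$. The formula $\mathcal T_z:=(\mathcal T_{z/n})^n$ extends it to the disc $|z-n|<c_1n$, with norm at most $C^n$. These extensions agree on overlaps, because they agree on the real axis. For $t_0$ large, the discs cover the half-strip
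\begin{align*}
\Sigma:=\{\Re z>t_0,\ |\Im z|<\pi/(2\gamma)\},
\end{align*}
and $\|\mathcal T_z\|\leq e^{C_1\Re z}$ in $\Sigma$ for some $C_1$.

\noindent$\bullet$ {\bf Step 3.} Let $\mathcal K':=\bigcup_{0\leq t\leq t_0+2}e^{-t}\mathcal K$. The claim is immediate for $\varrho\geq e^{-t_0-2}$. The holomorphic function $z\mapsto e^{-C_1z}(\mathcal T_zF)|_{\mathcal K}$, with values in $L^2(\mathcal K)$, is bounded by $1$ in $\Sigma$. On the slit $[t_0+1,t_0+2]$, it is bounded by $C\|F\|_{L^2(\mathcal K')}$. By comparison with $e^{-\gamma\Re z}\cos(\gamma\Im z)$, the harmonic measure of the slit at a real point $t\geq t_0+2$ is at least $ce^{-\gamma t}$. The two-constants theorem at $t=\log(1/\varrho)$ finishes the proof.
\end{proof}

Let $\ell$ be the diameter of $\Omega$, and fix a ball $\omega_0\Subset\omega$.

\begin{lemma}\label{lem:prop}
Let $\gamma>0$. There are $C,c>0$ with the following property. Let $F$ be a lifted solution in $\Omega\times(-\ell,\ell)$ with norm at most $1$ in $H^2\times H^1$, and let $\varepsilon:=\|F\|_{L^2(\omega_0\times(-\ell/2,\ell/2))}$. Then, for $x\in\Omega$ and $\delta=\dist(x,\Gamma)$,
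\begin{align}\label{prop}
\|F\|_{L^2(B((x,0),\delta/2))}\leq C\delta^{-C}\varepsilon^{c\delta^\gamma}.
\end{align}
\end{lemma}

\begin{proof}
By interior analyticity and a chain of three-ball inequalities,
\begin{align}\label{cpt}
\|F\|_{L^2(\mathcal K)}\leq C_{\mathcal K}\,\varepsilon^{c_{\mathcal K}}\qquad\text{for each compact set }\mathcal K\subset\Omega\times(-\ell,\ell).
\end{align}
Let $\varrho\geq\delta$ be the distance from $x$ to the nearest vertex. For fixed $a\in(0,1)$, set $E_a:=B((x,0),\varrho/2)\cap(\Omega_{a\varrho}\times\R)$. We claim that
\begin{align}\label{vertex}
\|F\|_{L^2(E_a)}\leq C\varrho^{-C}\varepsilon^{c\varrho^\gamma}.
\end{align}
If $\varrho$ is bounded below, this is \eqref{cpt}. If $\varrho$ is small, place the vertex at the origin and let $S$ be its sector. Then $E_a\subset2\varrho\mathcal K$, where
\begin{align*}
\mathcal K=\{(x',x_3)\in S\times\R:\ 1/4\leq|(x',x_3)|\leq3/4,\ \dist(x',\partial S)\geq a/2\}.
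\end{align*}
After a fixed rescaling, Lemma \ref{lem:dil} and \eqref{cpt} give \eqref{vertex}.

Let $x_0$ be a point of $\Gamma$ nearest to $x$. There is $a_0\in(0,1/4)$, depending only on the polygon, such that $\Omega\cap B(x_0,a_0\varrho)$ is a half-disc whenever $\delta<a_0\varrho/2$. If $\delta\geq a_0\varrho/2$, the ball in \eqref{prop} lies in $E_{a_0/4}$ and we are done.

Otherwise, rescale the half-ball of center $(x_0,0)$ and radius $a_0\varrho$ to unit size. This changes norms by at most a factor $C\varrho^{-C}$. Apply Lemma \ref{lem:dil} with dilation factor $2\delta/(a_0\varrho)$ and $\mathcal K=\overline B(e/2,1/4)$, where $e$ is the inward unit normal. In the original variables, the dilated set is the closure of the ball in \eqref{prop}, and $\mathcal K'$ lies in $E_a$ for some fixed $a$. By \eqref{vertex}, we obtain \eqref{prop}, since the two exponents multiply to $c(\delta/\varrho)^\gamma\varrho^\gamma=c\delta^\gamma$.
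\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obs} in case (P)]
It suffices to consider small $T$. We fix $\gamma>0$, normalize $\nH{U_0}=1$, and set $O:=\|BU\|_{L^2(\omega\times(0,T))}\leq1$.

\noindent$\bullet$ {\bf Step 1.} We lift the solution. If $u$ is a Banach-valued function, holomorphic and bounded by $M$ in the disc $|t-T|<cT$, we define
\begin{align*}
\widetilde u(x_3):=\sum_{j\geq0}\frac{(-1)^jx_3^{2j}}{(2j)!}\,\pt^ju(T).
\end{align*}
By Cauchy's inequalities and $j!/(2j)!\leq1/j!$, this function is entire and bounded by $M\exp(|x_3|^2/(cT))$. Also, $\widetilde{\pt u}=-\partial_3^2\widetilde u$.

Let $(w,v,\theta)$ be the components of $\pt^3U$. By \eqref{weak} and Proposition \ref{prop:A}, $F=(f,g):=(\partial_3\widetilde w,\widetilde\theta)$ is a lifted solution in $\Omega\times(-\ell,\ell)$, with norm at most $e^{C/T}$. By \eqref{elim} and interior elliptic estimates,
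\begin{align*}
\|F\|_{L^2(\omega_0\times(-\ell/2,\ell/2))}\leq C\|\widetilde{BU}\|_{L^2(\omega\times(-\ell,\ell))}\leq e^{C/T}\sup_{|t-T|<cT}\|BU(t)\|_{L^2(\omega)}\leq e^{C/T}O^{c}.
\end{align*}
For the last inequality, note that $z\mapsto\int_0^{Tz}BU\,dt$ is uniformly bounded in a fixed truncated sector containing $(0,2)$, and is bounded by $O$ on $(0,1)$. We apply the two-constants theorem and then Cauchy's formula.

\noindent$\bullet$ {\bf Step 2.} We estimate the solution outside a boundary layer. Let $n:=\lceil1/T\rceil$ and $\delta:=T^2$. For $Z\in\cH_0$, let $\mathcal N(Z)$ be the norm of its components in $L^2(\Omega_\delta)^3$. For $j\geq1$, the components of $A^{3+j}U(T)$ are, up to signs, $\partial_3^{2j-1}f$, $\partial_3^{2j+1}f$ and $\partial_3^{2j}g$ at $x_3=0$. For $x\in\Omega_\delta$, interior analyticity and scaling give
\begin{align*}
|\partial_3^iF(x,0)|\leq i!\,(C/\delta)^{i+2}\|F\|_{L^2(B((x,0),\delta/2))}.
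\end{align*}
With Lemma \ref{lem:prop} and Step 1, this yields
\begin{align}\label{inside}
\mathcal N(A^{3+j}U(T))\leq T^{-C/T}O^\vartheta,\qquad1\leq j\leq n,\qquad\vartheta:=cT^{2\gamma}.
\end{align}

\noindent$\bullet$ {\bf Step 3.} We absorb the layer. Let $Z=(z_1,z_2,z_3)\in D(A)\cap\cH_0$. By \eqref{layer} and \eqref{st1},
\begin{gather*}
\|z_1\|\leq C\mathcal N(Z)+C\delta^2\nH Z,\qquad\|z_2\|\leq C\mathcal N(Z)+C\delta^2\nH{AZ},\\
\|z_3\|^2\leq C\mathcal N(Z)^2+C\delta^2\nH Z\nH{AZ}.
\end{gather*}
Then \eqref{st2} and Young's inequality give $\nH Z\leq C\delta^{-2}\mathcal N(Z)+C\delta^2\nH{AZ}$. We apply this to $Z=A^{3+j}U(T)$ for $j=1,\dots,n$. Using \eqref{inside} and $\|A^je^{TA}\|\leq(Cj/T)^j$, we find
\begin{align*}
\nH{A^4U(T)}\leq T^{-C_2/T}O^\vartheta+(CT^4)^n\big(C(n+4)/T\big)^{n+4}\leq T^{-C_2/T}O^\vartheta+T^{1/T}
\end{align*}
for some $C_2$ and all small $T$. Next, we use $O^\vartheta\leq\varepsilon+\varepsilon^{-1/\vartheta}O$ with $\varepsilon=T^{(C_2+1)/T}$, insert the result in \eqref{kerobs}, and replace $T$ by $T/2$. By homogeneity, for all $U_0\in\cH$ and all $T\leq T_\gamma$,
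\begin{align}\label{approx}
\nH{U(T)}\leq\exp(T^{-1-3\gamma})\|BU\|_{L^2(\omega\times(0,T))}+e^{-1/T}\nH{U_0}.
\end{align}

\noindent$\bullet$ {\bf Step 4.} We remove the last term by a telescoping argument, as in \cite{Miller10}. Choose $p>1$ with $(p+1/2)/(p-1)\leq m$, and take $\gamma=1/(6p)$. Choose an integer $j_0$ of order $T^{-1/(p-1)}$ such that $\sum_{j\geq j_0}j^{-p}\leq T$. Set $t_{j_0}:=T$ and $t_{j+1}:=t_j-j^{-p}$. On $(t_{j+1},t_j)$, inequality \eqref{approx} gives
\begin{align*}
\nH{U(t_j)}\leq\exp(j^{p+1/2})\,O+\exp(-j^p)\nH{U(t_{j+1})}.
\end{align*}
Since $U$ is bounded, iteration yields
\begin{align*}
\nH{U(T)}\leq O\sum_{j\geq j_0}\exp\Big(j^{p+1/2}-\sum_{i=j_0}^{j-1}i^p\Big)\leq2\exp(j_0^{p+1/2})\,O .
\end{align*}
Here we used that the ratio of consecutive terms is at most $1/2$ when $j_0$ is large. This proves \eqref{obs}.
\end{proof}

\subsection{Proof of the null controllability for the linear system}

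\begin{proof}[Proof of Theorem \ref{thm:lin}]
\noindent$\bullet$ {\bf Step 1.} Condition \eqref{cond} is necessary. If $h_1=0$ and $\phi\in N_\fa$, then $(v,\phi)$ is conserved, by \eqref{weak}. If $h_2=0$ and $1\in N_\fb$, then $\int_\Omega(\theta-\alpha\Delta w)\,dx$ is conserved.

\noindent$\bullet$ {\bf Step 2.} Condition \eqref{cond} is sufficient. We may assume that $T\leq1$. By duality, Proposition \ref{prop:obs} gives null controllability in $\cH$ with cost $\exp(C/T^m)$. So in time $T/3$ we can reach a stationary state $(\phi,0,0)\in X$, with $\phi\in N_\fa$ and $\|\phi\|\leq\exp(C/T^m)\|U_0\|_X$.

It remains to remove $\phi$. Let $h_0$ steer $(0,3\phi/T,0)$ to zero in $\cH$ in time $T/3$, and extend it by zero. Let $Y$ be the solution in $X$ with control $h_0$ and $Y(t)=0$ for $t\leq0$. The free solution starting at $(0,3\phi/T,0)$ is $(3t\phi/T,3\phi/T,0)$. Hence, for some $\phi_1\in N_\fa$,
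\begin{align*}
Y(t)=(\phi_1-3t\phi/T,\,-3\phi/T,\,0),\qquad t\geq T/3 .
\end{align*}
The control $h_0(t)-h_0(t-T/3)$ therefore steers $0$ to $(-\phi,0,0)$ in time $2T/3$. By linearity, it steers $(\phi,0,0)$ to $0$. Thus $K(T)\leq\exp(C/T^m)$.

\noindent$\bullet$ {\bf Step 3.} The lower bound follows from Gaussian decay, as for the heat equation \cite{Miller04}. Take a ball $\mathcal O\Subset\Omega\setminus\overline\omega$ and a nonzero $\theta_0\in C_c^\infty(\mathcal O)$. Let $U_0:=(0,0,\theta_0)$, and let $(w,v,\theta)$ be the free solution in $\R^d$ with this initial state. It is given by $w=\int_0^tv$ and
\begin{align*}
(\Delta w,v,\theta)^\top=(4\pi tM)^{-d/2}e^{-|x|^2M^{-1}/(4t)}*(0,0,\theta_0)^\top,\qquad M=\begin{pmatrix}0&1&0\\-1&0&-\alpha\\0&\alpha&\kappa\end{pmatrix}.
\end{align*}
The eigenvalues of $M$ are the $\mu_j$. So $w$, $v$, $\theta$ and their derivatives are $O(e^{-c/t})$ on compact sets disjoint from the support of $\theta_0$.

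Let $\chi\in C_c^\infty(\mathcal O)$ equal $1$ near that support. By \eqref{forms}, $\chi(w,v,\theta)$ takes values in $D(A)$ and solves the free system up to a source $O(e^{-c/t})$. Duhamel's formula gives
\begin{align*}
\|Be^{tA}U_0\|_{L^2(\omega\times(0,T))}\leq Ce^{-c/T},
\end{align*}
while $e^{TA}U_0\to U_0\neq0$ as $T\to0$. By duality, $K(T)\geq e^{c'/T}$ for some $c'>0$ and all small $T$.
\end{proof}

\section{Proof of Theorem \ref{thm:nl}}\label{sec:nl}

We pass to the nonlinear system by a time iteration, in the spirit of \cite{LTT,Marbach}.

\begin{proof}[Proof of (a)]
We may assume that $m\leq3/2$. Let $t_j:=T(1-2^{-j})$ and $K_j:=\exp(C_02^{mj}T^{-m})$, where $C_0$ is large and independent of $T$. On $(t_j,t_{j+1})$, we apply to the nonlinear system the linear null control for the state $U(t_j)$. Put $e_j:=\|U(t_j)\|_X$. If $K_je_j\leq1$, Theorem \ref{thm:lin} and Proposition \ref{prop:nl} show that the solution exists up to $t_{j+1}$, with
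\begin{align*}
\|h\|_{L^2(\omega\times(t_j,t_{j+1}))}+\|U\|_{C^0([t_j,t_{j+1}];X)}\leq K_je_j,\qquad e_{j+1}\leq(K_je_j)^3 .
\end{align*}
Suppose that $e_0\leq K_0^{-20}$. Since $K_{j+1}=K_j^{2^m}$ and $20\cdot2^m<57$, induction gives $e_j\leq K_j^{-20}$ for all $j$. Consequently, $h\in L^2(\omega\times(0,T))$ and $U(t)\to0$ in $X$ as $t\to T$. By continuity, $U$ solves \eqref{mild} on $[0,T]$ with $U(T)=0$.
\end{proof}

\begin{proof}[Proof of (b)]
The assumption on $V$ implies that $N_\fa=\{0\}$, so $X=\cH$. By (a), it suffices to show that every uncontrolled solution tends to zero.

We use the sharp regularity of the Airy stress function in smooth domains \cite[Section 1.4]{CL}: if $\Delta^2\phi=[u,w]$ and $\phi\in H_0^2(\Omega)$, then $\|\phi\|_{W^{2,\infty}}\leq C\|u\|_{H^2}\|w\|_{H^2}$. Thus $G:V\to L^2(\Omega)$ is Lipschitz on bounded sets. Since $-A$ is sectorial with compact resolvent, solutions are classical for $t>0$, and bounded solutions are global and precompact \cite[Section 3.3]{Henry}.

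For $\phi\in H_0^2(\Omega)$ and $u,w\in H^2(\Omega)$, integration by parts gives $\int_\Omega[\phi,w]u=\int_\Omega\phi\,[w,u]$. Hence
\begin{align*}
\frac d{dt}\Big(\frac12\nH U^2+\frac14\|\Delta\mathcal F(w)\|^2\Big)=-\fb(\theta,\theta),
\end{align*}
and all solutions are bounded. By the invariance principle \cite[Section 4.3]{Henry}, the limit set of a solution consists of trajectories on which $\fb(\theta,\theta)=0$, that is, $\theta=0$. On such a trajectory, the heat equation gives $\Delta v=0$, so $v=0$ by the assumption on $V$. Testing the plate equation with $w$, we obtain $\fa(w,w)+\|\Delta\mathcal F(w)\|^2=0$, and thus $w=0$. The limit set is therefore $\{0\}$, which completes the proof.
\end{proof}

\end{document}
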